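\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Cinf}{\mathbb C_\infty}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\Tone}{1+\TT^{\circ\circ}}
\DeclareMathOperator{\sfm}{sf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
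\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The unit theorem and Pellarin's identity]{Short Proofs of the Unit Theorem, the Period Formula, and Pellarin's Identity over Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Yau, and Yu proved three theorems on rank-one Drinfeld modules, in any genus and for an infinite place of any degree: the Gazda--Maurischat conjecture on invertible special functions, a product formula for the period, and a Pellarin identity involving the shtuka differential. We give short proofs of all three. The conjecture follows from one inequality for the exponential, which the residue theorem yields factor by factor. The same inequality leads to the period formula and shows that its hypothesis on the Drinfeld divisor always holds. The Pellarin identity follows from Lagrange interpolation on torsion points.
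\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and aim}

Fix a closed point $\infty$, of degree $N$, on a smooth projective geometrically connected curve $X$ over $\Fq$. Let $A$ be the coordinate ring of $U=X\setminus\{\infty\}$, let $K$ be its fraction field, and let $\Omega_A$ be its module of differentials. We regard $K$ and its completion $K_\infty$ as subfields of the completed algebraic closure $\Cinf$. The inclusion $A\subset\Cinf$ is a point $\Xi\in U(\Cinf)$. The Tate algebra $\TT=\Cinf\widehat\otimes_{\Fq}A$ contains a second copy of $A$, written $\chi(a)=1\otimes a$.

Let $\varphi$ be a rank-one Drinfeld $A$-module over $\Cinf$, with exponential $\exp$, period lattice $\Lambda$, shtuka function $f$, and Drinfeld divisor $V$. Its special functions form the $A$-module
\[
 \sfm(\varphi)=\{\omega\in\TT:\varphi_a(\omega)=\chi(a)\omega\text{ for all }a\in A\},
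\]
where $\varphi_a$ acts on the factor $\Cinf$.

For the Carlitz module, $\sfm(\varphi)$ is generated by the Anderson--Thakur function \cite{AT90}. This function is a unit of $\TT$, its residue at $\Xi$ is a fundamental period, and its product with Pellarin's $L(1)$-series is rational \cite{Pel12}. Theorems~A, B, and~C of Hu, Yau, and Yu \cite{HYY} extend these three facts to every pair $(X,\infty)$. Our aim is to prove those theorems by short direct arguments. No result of \cite{HYY} is used.

\subsection{Unit special functions}

As in \cite{HYY}, an \emph{anchor} is an $A$-linear map $\jmath:\Omega_A\to\Lambda$. We extend it $K_\infty$-linearly to $\Oh=K_\infty\otimes_A\Omega_A$. Each anchor determines a special function $\omega_\jmath$ (Definition~\ref{def:omega}). The main theorem is the following; the implication (ii)$\Rightarrow$(iii) answers the question of Gazda and Maurischat \cite{GM21}.

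\begin{lettertheorem}\label{thm:A}
Let $N\geqslant1$ be arbitrary. These conditions are equivalent:
\begin{enumerate}
\item $\Lambda\simeq\Omega_A$;
\item $\sfm(\varphi)$ is a free $A$-module of rank one;
\item $\sfm(\varphi)\cap\TT^\times\ne\varnothing$;
\item $f\in\TT$, and its expansion $f=\sum_i\varsigma_i\chi(a_i)$ in an $\Fq$-basis $(a_i)$ of $A$ with $a_0=1$ has $\varsigma_0\ne0$ and $\sup_{i>0}|\varsigma_i/\varsigma_0|<1$.
\end{enumerate}
Moreover, $\jmath\mapsto\omega_\jmath$ is an $\Fq^\times$-equivariant bijection from $\Isom_A(\Omega_A,\Lambda)$ onto $\sfm(\varphi)\cap\TT^\times$.
\end{lettertheorem}

\subsection{The period formula}

For $\beta\in\Cinf^\times$ put $f_\beta=\beta^{1-q}f$. Call $\beta$ \emph{unit-normalizing} if $f_\beta\in\TT$ and $\|f_\beta-1\|<1$ in the Gauss norm. Let $\mathfrak m$ be the open unit disk of $\Cinf$, and denote Frobenius twists by a superscript $(n)$.

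\begin{lettertheorem}\label{thm:B}
Let $\jmath:\Omega_A\to\Lambda$ be an isomorphism, and let $\beta_0$ be the coefficient of $1$ when $\omega_\jmath$ is expanded in an $\Fq$-basis of $A$ containing $1$.
\begin{enumerate}
\item The unit-normalizing scalars are the products $\beta=\zeta u\beta_0$ with $\zeta\in\Fq^\times$ and $u\in1+\mathfrak m$, and this decomposition is unique.
\item For such $\beta$, the product $\Upsilon_\beta=\prod_{n\geqslant1}(f_\beta^{(n)})^{-1}$ converges to a meromorphic function on $U_{\Cinf}^{\mathrm{an}}$ that is regular and nonzero at $\Xi$.
\item One has $\Xi^{(-1)}\notin\supp V$, and for every $\nu\in K\otimes_A\Omega_A$,
\begin{equation}\label{eq:period}
 \jmath(\nu)=\zeta^{-1}\beta\,\Upsilon_\beta(\Xi)\res_\Xi(\nu/f_\beta).
\end{equation}
\end{enumerate}
\end{lettertheorem}

To recover \cite[Theorem~B]{HYY}, take an isogeny $J$ from $\varphi$ to a module with lattice $A\tilde\pi$. In the notation of that paper it has kernel $\varphi[\mathfrak i_J]$ and derivative $h_J(\Xi)$, so $\Lambda=\mathfrak i_J\tilde\pi/h_J(\Xi)$. If $\Omega_A=\mathfrak i_J\nu_J$, then $\jmath(\nu_J)=\tilde\pi/h_J(\Xi)$ defines an isomorphism, and \eqref{eq:period} becomes
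\[
 \tilde\pi=h_J(\Xi)\,\zeta^{-1}\beta\,\Upsilon_\beta(\Xi)\res_\Xi(\nu_J/f_\beta).
\]
The condition $\Xi^{(-1)}\notin\supp V$ is a hypothesis there and a conclusion here.

\subsection{Finite special values}

Let $K_\varphi$ be the Szeg\H o kernel of $\varphi$, let $\HH(z)$ be its generating differential, and let $\widetilde\lambda$ be the normalized shtuka differential. Their definitions, which are those of \cite{HYY}, are recalled in Section~\ref{sec:kernel}. For $k\geqslant0$ put
\[
 \RR^{[k]}=-\sum_{0\ne\lambda\in\Lambda}\frac{\HH(\lambda)^{(k)}}{\lambda},
 \qquad
 \mathcal L_A=\sum_{0\ne a\in A}\frac{\chi(a)}{a}.
\]
Write $\langle u,\xi\rangle=\Tr_{\mathbb F_\infty/\Fq}\res_\infty(u\xi)$ for $u\in K_\infty$ and $\xi\in\Oh$, where $\mathbb F_\infty$ is the residue field at $\infty$.

\begin{lettertheorem}\label{thm:C}
For every $N\geqslant1$ the following hold.
\begin{enumerate}
\item $\RR^{[0]}=K_\varphi(\Xi,\cdot)$ and $\RR^{[1]}=\widetilde\lambda^{(1)}$. If $\Lambda=A\tilde\pi$, then $\RR^{[k]}=-\tilde\pi^{-1}\mathcal L_A\HH(\tilde\pi)^{(k)}$.
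\item Suppose $\varphi$ is defined over a field $E$ with $K\subset E\subset\Cinf$. Let $(\mu_j)$ be an $\Fq$-basis of $H^0(X,\Omega_X^1(\lceil2/N\rceil\infty))$, and let $c_j\in A$ and $b\in A\setminus\Fq$ satisfy $\langle c_j/b,\mu_i\rangle=\delta_{ij}$. With $\mathscr T_b=E[Z]/(\varphi_b(Z)/Z)$,
\[
 \widetilde\lambda^{(1)}=-\frac1b\sum_j\Tr_{\mathscr T_b/E}\left(\frac{\varphi_{c_j}(Z)^q}{Z}\right)\mu_j.
\]
\end{enumerate}
\end{lettertheorem}

For a principal lattice this is \cite[Theorem~C]{HYY} with its accompanying trace formula. The extension to other lattices is due to the same authors \cite[Theorem~C]{HYY2}; our proof does not distinguish the two cases.

\subsection{Relation to earlier work}

The description of $\sfm(\varphi)$ in terms of $\Lambda$ is due to Gazda and Maurischat \cite[Theorem~3.11]{GM21}, and its residue-dual form to Ferraro \cite{Fer25}. We include a proof by the local logarithm, following \cite[\S5.5]{HYY}. The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) of Theorem~\ref{thm:A} are standard; see \cite{AT90} and \cite[Corollary~3.22]{GM21}.

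The difficulty in Theorem~\ref{thm:A} is to show that $\omega_\jmath$ is a unit. The plan of showing that its constant coefficient dominates is Ferraro's \cite[Theorem~4.8]{Fer25}. Hu, Yau, and Yu point out that his argument needs strictly decreasing coefficient norms, which can fail for $N>1$. They treat all $N$ by means of a quotient norm on the dual of $A$, an orthogonal topological basis of $K_\infty$, minimal representatives modulo $\Lambda$, and a monotone radial formula for $|\exp|$ \cite[\S\S7.2--7.5]{HYY}. We keep Ferraro's plan and, like \cite{HYY}, use the product expansion of $\exp$. Lemmas~\ref{lem:dual} and~\ref{lem:key} replace those four tools. They also bound each coefficient explicitly, which is what simplifies and strengthens Theorem~\ref{thm:B}. Earlier residue formulas for periods are in \cite{AT90,GP18,GM24}.

Pellarin's identity was extended to elliptic curves in \cite{GP18}, and to all curves with $N=1$ in \cite{Fer22}; rationality in any rank is \cite[Theorem~7.3]{Fer25}. The proof of Theorem~\ref{thm:C} in \cite[\S8]{HYY} first shows that $\RR^{[k]}$ is rational, through uniform estimates for truncated lattice power sums. It then locates the zeros and poles and computes a residue. We derive the lattice sum from the kernel instead, so these steps are not needed.

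Some devices in that derivation are borrowed. Clearing the diagonal pole by $b(y)-b(x)$ occurs in \cite[\S4.4]{HYY}, and summation over cosets of $b\Lambda$ in \cite[\S8.3]{HYY}. The vanishing of low power sums of torsion points is classical, and serves in \cite[\S8.4]{HYY} to evaluate traces. Interpolation as an approach to Pellarin's series is due to Perkins \cite{Per14}; see also \cite{PP16}, \cite[\S3]{HYY3}, and the partial fraction expansion \cite[Theorem~D]{HYY2}, whose value at zero is the identity $\RR^{[0]}=K_\varphi(\Xi,\cdot)$.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} states the standard facts we use. Section~\ref{sec:unit} proves Theorem~\ref{thm:A}. Its point is that no element of $\Omega_A$ can cancel a simple pole at $\infty$ whose residue has nonzero trace. The remaining sections concern only Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:kernel} shows that $\chi(b)\HH(z)-\HH(bz)$ is a polynomial of small degree in $\exp z$. Section~\ref{sec:period} proves Theorem~\ref{thm:B}. Section~\ref{sec:trace} sums over the $b$-torsion and lets $|b|\to\infty$ to obtain Theorem~\ref{thm:C}.

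\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic setting}

Let $v$ denote the order at $\infty$ of a function or differential, so that $|u|=q^{-Nv(u)}$ on $K_\infty$. For $0\ne a\in A$, the polynomial $\varphi_a(Z)=\sum_i\varphi_{a,i}Z^{q^i}$ has degree $|a|$ and derivative $a$. The lattice $\Lambda$ is discrete and projective of rank one, and \cite[Chapter~4]{Gos96}
\begin{equation}\label{eq:exp}
 \exp(az)=\varphi_a(\exp z),\qquad
 \exp z=z\prod_{0\ne\lambda\in\Lambda}\Bigl(1-\frac z\lambda\Bigr),\qquad
 \frac1{\exp z}=\sum_{\lambda\in\Lambda}\frac1{z+\lambda}.
\end{equation}

In any $\Fq$-basis $(a_i)$ of $A$, the elements of $\TT$ are the series $\sum x_i\chi(a_i)$ with $x_i\to0$. The Gauss norm $\max|x_i|$ is independent of the basis and multiplicative, so $\TT$ is a domain \cite[\S2]{GM21}. The $n$th twist replaces $x_i$ by $x_i^{q^n}$. A series fixed by twisting has coefficients in $\Fq$ tending to zero, and so lies in $\chi(A)$. We write $\Tone$ for the multiplicative group of all $w\in\TT$ with $\|w-1\|<1$. Norm and twist are defined in the same way on $\MM=\Cinf\widehat\otimes_{\Fq}\Omega_A=\TT\otimes_A\Omega_A$.

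\subsection{Rank-one realization}

The theorems are stated in terms of the usual shtuka data of $\varphi$; see \cite[\S0.3]{Tha93} and \cite[\S2.3]{ANDTR17}. These consist of a point $P\in X(\Cinf)$ above $\infty$, an effective divisor $V$ whose degree is the genus $g$, and $f\in\Cinf(X)^\times$, with
\begin{equation}\label{eq:shtuka}
 \divv f=V^{(1)}-V+\Xi-P,\qquad h^0(V)=1,\qquad \Xi,\,P^{(-1)}\notin\supp V.
\end{equation}
The products $F_n=ff^{(1)}\cdots f^{(n-1)}$, $n\geqslant0$, form a $\Cinf$-basis of $\Gamma(U_{\Cinf},\OO(V))$, and
\begin{equation}\label{eq:action}
 \chi(a)=\sum_i\varphi_{a,i}F_i\qquad(a\in A).
\end{equation}
The next lemma is well known; compare \cite[Lemma~3.6]{ANDTR17}.

\begin{lemma}\label{lem:shtuka}
An element $G$ of $\TT$ or $\MM$ satisfies $\varphi_a(G)=\chi(a)G$ for all $a\in A$ if and only if $G^{(1)}=fG$ over $\Frac\TT$.
\end{lemma}

\begin{proof}
If $G^{(1)}=fG$, then $G^{(i)}=F_iG$, and \eqref{eq:action} applies. For the converse, twisting \eqref{eq:action} gives $\chi(a)F_n=\sum_i\varphi_{a,i}^{q^n}F_{n+i}$. Hence the $\Cinf$-linear map $F_n\mapsto G^{(n)}$ is linear over $\Cinf\otimes A$. Apply it to a relation $sF_1=rF_0$, where $f=r/s$ with $r,s\in\Cinf\otimes A$.
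\end{proof}

\subsection{Residue duality}

Under $\langle\cdot,\cdot\rangle$, each of $K_\infty$ and $\Oh$ is the continuous $\Fq$-dual of the other, and the discrete subspaces $A$ and $\Omega_A$ are each other's annihilators \cite[Theorem~8]{Poo96}. Since the trace is nondegenerate, $\xi$ annihilates $\{u:v(u)\geqslant-n\}$ exactly when $v(\xi)\geqslant n$.

From now on $(a_i)_{i\geqslant0}$ is a basis of $A$ obtained from $a_0=1$ by extending successively to bases of $H^0(X,\OO(n\infty))$, $n=1,2,\dots$. Thus $|a_i|\geqslant q^N$ for $i\geqslant1$, and $|a_i|\to\infty$.

\begin{lemma}\label{lem:dual}
There are $\xi_i\in\Oh$ with $\langle a_k,\xi_i\rangle=\delta_{ik}$ and $v(a_i\xi_i)=-1$.
\end{lemma}

\begin{proof}
Put $B=\{u\in K_\infty:v(u)>v(a_i)\}$. The $i$th coordinate form on $A$ vanishes on $A\cap B$, so it extends to a linear form on $K_\infty$ that vanishes on the open subspace $B$. This form is $\langle\cdot,\xi_i\rangle$ for some $\xi_i$ with $v(a_i\xi_i)\geqslant-1$. Equality holds because $\langle a_i,\xi_i\rangle\ne0$.
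\end{proof}

For $\omega=\sum x_i\chi(a_i)\in\TT$ put $\langle\omega,\xi\rangle=\sum x_i\langle a_i,\xi\rangle$. This is the continuous $\Cinf$-linear extension of the pairing on $A$, and
\begin{equation}\label{eq:dictionary}
 \langle\omega,\xi_i\rangle=x_i,\qquad
 \langle\chi(a)\omega,\xi\rangle=\langle\omega,a\xi\rangle,\qquad
 \langle\varphi_a(\omega),\xi\rangle=\varphi_a(\langle\omega,\xi\rangle).
\end{equation}
The map $\langle\omega,\cdot\rangle$ is continuous and $\Fq$-linear, and vanishes on $\Omega_A$. Every map $\Phi:\Oh\to\Cinf$ with these three properties comes from a unique $\omega$, namely $\sum\Phi(\xi_i)\chi(a_i)$. Indeed, $\xi_i\to0$, and $\xi-\sum\langle a_i,\xi\rangle\xi_i$ annihilates $A$, so it lies in $\Omega_A$.

\section{Anchor maps and the unit theorem}\label{sec:unit}

We first attach special functions to anchors, and then estimate their coefficients.

\subsection{The special function of an anchor}

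\begin{definition}\label{def:omega}
For an anchor $\jmath$, let $\omega_\jmath\in\TT$ be the element with $\langle\omega_\jmath,\xi\rangle=\exp\jmath(\xi)$ for all $\xi\in\Oh$. Explicitly, $\omega_\jmath=\sum_i\exp(\jmath(\xi_i))\chi(a_i)$.
\end{definition}

\begin{proposition}\label{prop:anchor}
The map $\jmath\mapsto\omega_\jmath$ is an $A$-isomorphism $\Hom_A(\Omega_A,\Lambda)\to\sfm(\varphi)$.
\end{proposition}

\begin{proof}
By \eqref{eq:dictionary}, $\omega$ is special exactly when $\Phi=\langle\omega,\cdot\rangle$ satisfies $\Phi(a\xi)=\varphi_a(\Phi(\xi))$. So the map is well defined and $A$-linear. It is injective because $\Lambda$ contains no $K_\infty$-line.

Let $\omega$ be special. Near $0$ we can form $\ell=\log\circ\,\Phi$, where $\log$ is the local inverse of $\exp$. This map is additive and continuous, and for each $a\in A$ it satisfies $\ell(a\xi)=a\ell(\xi)$ for all small enough $\xi$. Fix a nonconstant $t\in A$. For any $\xi$, the sequence $t^n\ell(t^{-n}\xi)$ is then eventually constant; call its limit $\jmath(\xi)$. The map $\jmath$ is $A$-linear and equals $\ell$ near $0$, so it is continuous and $K_\infty$-linear. For large $n$ we have $\exp\jmath(\xi)=\varphi_{t^n}(\Phi(t^{-n}\xi))=\Phi(\xi)$. Hence $\jmath(\Omega_A)\subset\Lambda$ and $\omega=\omega_\jmath$.
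\end{proof}

\subsection{The basic inequality}

\begin{lemma}\label{lem:key}
Let $\jmath$ be an isomorphism and put $c_0=\jmath(\xi_0)$. Then $\exp c_0\ne0$, and
\[
 |\exp(uc_0)|\leqslant|u|\,|\exp c_0|\qquad\text{whenever }|u|\leqslant1.
\]
\end{lemma}

\begin{proof}
Write $\lambda\in\Lambda$ as $\jmath(\nu)$ with $\nu\in\Omega_A$. The residue theorem gives $\langle1,\xi_0-\nu\rangle=1$, so $\xi_0-\nu$ has a pole at $\infty$. The pole of $\xi_0$ is simple, and $\jmath$ is $K_\infty$-linear; therefore $|c_0-\lambda|\geqslant|c_0|>0$. Thus $c_0\notin\Lambda$, and
\[
 |uc_0-\lambda|\leqslant\max\{|(u-1)c_0|,\,|c_0-\lambda|\}=|c_0-\lambda|.
\]
The claim now follows from
\[
 \frac{\exp(uc_0)}{\exp c_0}=u\prod_{0\ne\lambda\in\Lambda}\frac{uc_0-\lambda}{c_0-\lambda}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:unit}
If $\jmath$ is an isomorphism and $\beta_0=\exp c_0$, then
\begin{equation}\label{eq:bound}
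 \omega_\jmath=\beta_0\Bigl(1+\sum_{i\geqslant1}y_i\chi(a_i)\Bigr),\qquad |y_i|\leqslant|a_i|^{-1}\leqslant q^{-N}.
\end{equation}
In particular, $\omega_\jmath\in\beta_0(\Tone)$ is a unit of $\TT$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dual}, $\xi_i=u_i\xi_0$ with $|u_i|=|a_i|^{-1}$. Apply Lemma~\ref{lem:key} to $u_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

In any basis containing $1$, condition (iv) says that $f\in\Cinf^\times(\Tone)$. Also, an anchor generates $\Hom_A(\Omega_A,\Lambda)$ exactly when it is an isomorphism, since $\Omega_A$ and $\Lambda$ are locally free of rank one.

\emph{(i)$\Rightarrow$(iv).} For an isomorphism $\jmath$, Lemma~\ref{lem:shtuka} and Corollary~\ref{cor:unit} give $f=\omega_\jmath^{(1)}/\omega_\jmath\in\beta_0^{q-1}(\Tone)$.

\emph{(iv)$\Rightarrow$(iii).} Choose $\beta$ with $f_\beta\in\Tone$. Since $\|f_\beta^{(n)}-1\|=\|f_\beta-1\|^{q^n}$, the product $\omega=\beta\prod_{n\geqslant0}(f_\beta^{(n)})^{-1}$ converges to a unit. It satisfies $\omega^{(1)}=f\omega$, so it is special.

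\emph{(iii)$\Rightarrow$(ii).} If $\omega$ is a special unit and $\omega'$ is special, then $\omega'/\omega\in\TT$ is fixed by twisting. It lies in $\chi(A)$, so $\omega$ is a basis of $\sfm(\varphi)$.

\emph{(ii)$\Rightarrow$(i).} By Proposition~\ref{prop:anchor}, $\Hom_A(\Omega_A,\Lambda)$ has a generator, which is an isomorphism.

Finally, if $\jmath$ is an isomorphism, then $\omega_\jmath$ is a unit by Corollary~\ref{cor:unit}. If $\omega_\jmath$ is a unit, then it generates $\sfm(\varphi)$, so $\jmath$ is an isomorphism. The linear bijection of Proposition~\ref{prop:anchor} therefore restricts as claimed.\qed

\section{The generating differential}\label{sec:kernel}

Everything we need about $\HH$ comes from one finite expansion of the Szeg\H o kernel.

\subsection{The Szeg\H o kernel}

Put $D=V-P^{(-1)}$. It has degree $g-1$, and $h^0(D)=0$ by \eqref{eq:shtuka}, so $h^1(D)=0$ as well. The Szeg\H o kernel $K_\varphi(x,y)$ is the rational function in $x$ and differential in $y$ determined by
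\[
 \divv K_\varphi+D_x-D_y+\Delta\geqslant0,\qquad \res_{y=x}K_\varphi=1.
\]
Here $\Delta$ is the diagonal and $D_x,D_y$ are the two pullbacks of $D$. The kernel exists and is unique because $\OO(D)\boxtimes\Omega^1(-D)$ has no cohomology, by the K\"unneth formula.

The normalized shtuka differential is defined by $\divv\widetilde\lambda\geqslant V-P^{(-1)}-P^{(-2)}$ and $\res_\Xi(\widetilde\lambda^{(1)}/f)=1$. By \eqref{eq:shtuka}, this says that $\widetilde\lambda^{(1)}/f$ has divisor at least $D-\Xi$ and residue $1$ at $\Xi$. The differential $K_\varphi(\Xi,\cdot)$ has these properties, and no other does, because $H^0(\Omega^1(-D))=0$. Thus
\begin{equation}\label{eq:lambda}
 \widetilde\lambda^{(1)}=fK_\varphi(\Xi,\cdot).
\end{equation}

The points $\Xi^{(i)}$ are distinct, and
\begin{equation}\label{eq:divF}
 \divv F_n=V^{(n)}-V+\sum_{i=0}^{n-1}\bigl(\Xi^{(i)}-P^{(i)}\bigr).
\end{equation}
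Since $\Xi^{(n)}\notin\supp V^{(n)}$, the function $F_n$ generates $\OO(V)$ at $\Xi^{(n)}$. So $o_n(h)=(h/F_n)(\Xi^{(n)})$ is defined for every section $h$ of $\OO(V)$ near $\Xi^{(n)}$.

\begin{definition}
Apply $o_n$ in the variable $x$ to obtain rational differentials $C_n=o_n(K_\varphi)$ in $y$, so that $C_0=K_\varphi(\Xi,\cdot)$. The generating differential is $\HH(z)=\sum_{n\geqslant0}C_nz^{q^n}$.
\end{definition}

Put $e_n=o_n(1)$ for $n\geqslant0$, and $e_n=0$ for $n<0$. The relation $F_{i+k}=F_iF_k^{(i)}$ and the vanishing of $F_k(\Xi)$ for $k\geqslant1$ give $o_n(F_i)=e_{n-i}^{q^i}$. Applying $o_n$ to \eqref{eq:action} then gives $a^{q^n}e_n=\sum_i\varphi_{a,i}e_{n-i}^{q^i}$, with $e_0=1$. This recursion characterizes the exponential, so $\exp z=\sum e_nz^{q^n}$; this is Thakur's formula \cite[Proposition~0.3.6]{Tha93}.

\subsection{The functional equation}

Extend the residue pairing to $K_\infty\times\MM$ by $\Cinf$-linearity and continuity in the second variable. It is continuous in $u$, vanishes for $u\in A$, and satisfies $\langle u,\chi(a)G\rangle=\langle au,G\rangle$ and $\langle u,G^{(1)}\rangle=\langle u,G\rangle^q$. Since $\Omega_A$ is discrete, each of its coordinate forms is some $\langle u,\cdot\rangle$, so the values $\langle u,G\rangle$ determine $G$. For $u\in K$ and $G\in\Cinf\otimes\Omega_A$, the value $\langle u,G\rangle$ is the sum of the residues of $\chi(u)G$ at the points above $\infty$.

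\begin{proposition}\label{prop:functional}
The series $\HH$ is an entire $\MM$-valued function. For nonconstant $b\in A$ with $|b|=q^d$, there is a polynomial $Q_b(Z)=\sum_{i=0}^{d-1}\gamma_iZ^{q^i}$ with $\gamma_i\in\Cinf\otimes\Omega_A$ such that
\begin{equation}\label{eq:functional}
 \chi(b)\HH(z)-\HH(bz)=Q_b(\exp z).
\end{equation}
Moreover, $\langle c/b,Q_b(Z)\rangle=-\varphi_c(Z)$ for all $c\in A$ with $|c|<|b|$.
\end{proposition}

\begin{proof}
The polar divisor of $b$ is $B=\sum_{i=0}^{d-1}P^{(i)}$, and $P^{(d-1)}=P^{(-1)}$. By \eqref{eq:divF}, the independent functions $F_0,\dots,F_{d-1}$ lie in $H^0(\OO(D+B))$. They form a basis, since this space has dimension $d$. Multiplying $K_\varphi$ by $b(y)-b(x)$ removes its diagonal pole and leaves a section of $\OO(D+B)\boxtimes\Omega^1$ over $X\times U$. Hence
\begin{equation}\label{eq:expansion}
 \bigl(b(y)-b(x)\bigr)K_\varphi(x,y)=\sum_{i=0}^{d-1}F_i(x)\gamma_i(y)
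\end{equation}
with $\gamma_i\in\Cinf\otimes\Omega_A$. Applying $o_n$ gives
\begin{equation}\label{eq:Cn}
 \bigl(\chi(b)-b^{q^n}\bigr)C_n=\sum_{i=0}^{d-1}e_{n-i}^{q^i}\gamma_i.
\end{equation}
The factor on the left has an inverse in $\TT$ of norm less than $1$. As $\exp$ is entire, so is $\HH$. Multiplying \eqref{eq:Cn} by $z^{q^n}$ and summing gives \eqref{eq:functional}.

Now fix $x\in U(\Cinf)\setminus\supp V$. The poles of $K_\varphi(x,\cdot)$ are simple and lie at $x$ and $P^{(-1)}$. Multiply \eqref{eq:expansion} by $c(y)/b(y)$ and add the residues above $\infty$. The term $c(y)K_\varphi(x,y)$ contributes $-c(x)$, by the residue theorem. The other term on the left contributes nothing, because $c/b$ vanishes at $\infty$. So $\sum_i\langle c/b,\gamma_i\rangle F_i=-\chi(c)$, and \eqref{eq:action} gives $\langle c/b,\gamma_i\rangle=-\varphi_{c,i}$.
\end{proof}

\begin{corollary}\label{cor:H}
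Let $\lambda\in\Lambda$, $a\in A$, and $u\in K_\infty$. Then
\[
 \HH(a\lambda)=\chi(a)\HH(\lambda),\qquad
 \langle u,\HH(\lambda)\rangle=\exp(u\lambda),\qquad
 \HH(\lambda)^{(1)}=f\HH(\lambda).
\]
Moreover, $\HH(\jmath(\nu))=\omega_\jmath\nu$ for every anchor $\jmath$ and every $\nu\in\Omega_A$.
\end{corollary}

\begin{proof}
The first identity is clear for constant $a$, and otherwise it is \eqref{eq:functional} at $z=\lambda$. Next, put $z=\lambda/b$ in \eqref{eq:functional} and pair with $c/b$, where $|c|<|b|$. Since $\langle c,\cdot\rangle=0$, we get
\[
 \langle c/b,\HH(\lambda)\rangle=\varphi_c(\exp(\lambda/b))=\exp(c\lambda/b).
\]
By continuity the second identity holds for $|u|<1$. Any $u$ is $au'$ with $a\in A$ and $|u'|<1$, and then $\langle u,\HH(\lambda)\rangle=\langle u',\HH(a\lambda)\rangle=\exp(u\lambda)$.

It follows that $\varphi_a(\HH(\lambda))$ and $\chi(a)\HH(\lambda)$ both pair with $u$ to give $\exp(au\lambda)$. They are therefore equal, and Lemma~\ref{lem:shtuka} gives the third identity. The last assertion follows from $\langle u,\omega_\jmath\nu\rangle=\langle\omega_\jmath,u\nu\rangle=\exp(u\jmath(\nu))$.
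\end{proof}

\section{Period extraction}\label{sec:period}

The bound \eqref{eq:bound} lets us evaluate the twists of $\omega_\jmath$ at $\Xi$ directly. Fix a nonconstant $t\in A$. For an integer $s\geqslant0$, let $W_s\subset U_{\Cinf}^{\mathrm{an}}$ be the affinoid $|\chi(t)|\leqslant|t|^s$. These affinoids exhaust $U_{\Cinf}^{\mathrm{an}}$, and $\Xi\in W_1$. As $A$ is finite and free over $\Fq[t]$, the ring $\OO(W_s)=\Cinf\langle\chi(t)/t^s\rangle\otimes_{\Fq[t]}A$ embeds in $\OO(W_0)=\TT$. Meromorphic identities on $W_s$ may thus be checked over $\Frac\TT$.

\begin{lemma}\label{lem:affinoid}
\leavevmode
\begin{enumerate}
\item For $0\ne a\in A$, one has $|\chi(a)|\leqslant|a|^s$ on $W_s$.
\item The differential $\HH(z)-zC_0$ is analytic on $W_1$. So for $z\ne0$, $\HH(z)$ has a simple pole at $\Xi$ with residue $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The only pole of $t$ is $\infty$, so all conjugates of $a$ over $\Fq(t)$ have absolute value $|a|$. Its minimal polynomial $Z^m+\sum_kb_kZ^{m-k}$ therefore has $b_k\in\Fq[t]$ with $|b_k|\leqslant|a|^k$. On $W_s$ we get $|\chi(b_k)|\leqslant|a|^{ks}$, and hence $|\chi(a)|\leqslant|a|^s$.

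(ii) Use \eqref{eq:Cn} with $b=t$. For $n\geqslant1$, the function $\chi(t)-t^{q^n}$ has constant absolute value $|t|^{q^n}$ on $W_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:bound}, a change of basis multiplies $\beta_0$ by an element of $1+\mathfrak m$. This does not affect the statement, so we use the basis of Section~\ref{sec:prelim}.

(i) We have seen that $f_{\beta_0}\in\Tone$. So $\beta$ is unit-normalizing exactly when $(\beta/\beta_0)^{q-1}\in1+\mathfrak m$. This means that $\beta/\beta_0$ lies in the direct product $\Fq^\times\times(1+\mathfrak m)$.

(ii) Put $w=\zeta\omega_\jmath/\beta$. Then $f_\beta=w^{(1)}/w$, so for $n>m\geqslant1$,
\[
 \prod_{k=m}^{n-1}\bigl(f_\beta^{(k)}\bigr)^{-1}=\frac{w^{(m)}}{w^{(n)}},
 \qquad
 w^{(n)}=u^{-q^n}\Bigl(1+\sum_{i\geqslant1}y_i^{q^n}\chi(a_i)\Bigr).
\]
On $W_s$ the $i$th term of the sum is bounded by $|a_i|^{s-q^n}$, by \eqref{eq:bound} and Lemma~\ref{lem:affinoid}(i). Hence $w^{(n)}$ is an analytic unit on $W_s$ once $q^n>s$, and it tends to $1$ uniformly there. Consequently, if $q^m>s$, the product over $k\geqslant m$ converges on $W_s$ to the unit $w^{(m)}$. This proves meromorphy. For $m=s=1$ it shows that $\Upsilon_\beta=w^{(1)}$ is a unit on $W_1$.

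(iii) Let $0\ne\nu\in\Omega_A$. Corollary~\ref{cor:H} gives, on $W_1$,
\[
 \HH(\jmath(\nu))=\omega_\jmath\nu=\zeta^{-1}\beta\,\Upsilon_\beta\,\nu/f_\beta.
\]
The left side has a simple pole at $\Xi$ with residue $\jmath(\nu)$. The differential $\nu$ does not vanish at $\Xi$, because its zeros are algebraic over $\Fq$. So $f$ has a simple zero at $\Xi$, and \eqref{eq:shtuka} gives $\Xi\notin\supp V^{(1)}$. Taking residues proves \eqref{eq:period} for $\nu\in\Omega_A$. Both sides of \eqref{eq:period} are $K$-linear in $\nu$, which finishes the proof.
\end{proof}

\section{Finite torsion traces}\label{sec:trace}

Let $b\in A$ be nonconstant, and let $\varphi[b]$ be the set of the $|b|$ roots of $\varphi_b$. We need two facts about sums over this set.

\begin{lemma}\label{lem:sums}
Let $G(Z)$ be a polynomial with coefficients in $\Cinf$ or $\MM$.
\begin{enumerate}
\item If $\deg G\leqslant|b|-2$, then $\sum_{x\in\varphi[b]}G(x)=0$.
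\item If $G(0)=0$, then
\[
 \sum_{0\ne\lambda\in\Lambda}\frac{G(\exp(\lambda/b))}{\lambda}=\frac1b\sum_{0\ne x\in\varphi[b]}\frac{G(x)}x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\varphi_b'=b$, Lagrange interpolation reads $bG(Z)=\sum_xG(x)\varphi_b(Z)/(Z-x)$. Compare the coefficients of $Z^{|b|-1}$.

(ii) The map $\lambda\mapsto x=\exp(\lambda/b)$ identifies $\Lambda/b\Lambda$ with $\varphi[b]$. The zero coset contributes nothing. On any other coset, $\sum1/\lambda=1/(bx)$ by \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) The function $\HH$ is bounded on $\Lambda$, because $\Lambda$ is finitely generated and $\|\HH(a\lambda)\|\leqslant\|\HH(\lambda)\|$. In particular, the series $\RR^{[k]}$ converge. As $\HH$ is additive and $K_\infty\Lambda/\Lambda$ is compact, $\HH$ is bounded on $K_\infty\Lambda$. It is also entire and vanishes at $0$, so there is a constant $M$ with $\|\HH(z)\|\leqslant M|z|$ on $K_\infty\Lambda$.

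The polynomial $Q_b(Z)/Z$ has degree at most $|b|/q-1\leqslant|b|-2$. Its constant term is $\gamma_0=(\chi(b)-b)C_0$, by \eqref{eq:Cn}. Lemma~\ref{lem:sums}(i) therefore gives
\[
 \sum_{0\ne x\in\varphi[b]}\frac{Q_b(x)}x=\bigl(b-\chi(b)\bigr)C_0.
\]
By Lemma~\ref{lem:sums}(ii) and \eqref{eq:functional}, this says that
\[
 \chi(b)\sum_{0\ne\lambda\in\Lambda}\frac{\HH(\lambda/b)}{\lambda}+\RR^{[0]}
 =\Bigl(1-\frac{\chi(b)}b\Bigr)C_0.
\]
The first term has norm at most $M/|b|$, and $\|\chi(b)/b\|=1/|b|$. Letting $|b|\to\infty$ gives $\RR^{[0]}=C_0=K_\varphi(\Xi,\cdot)$. Corollary~\ref{cor:H} and \eqref{eq:lambda} then give $\RR^{[1]}=f\RR^{[0]}=\widetilde\lambda^{(1)}$. If $\Lambda=A\tilde\pi$, the formula involving $\mathcal L_A$ follows from $\HH(a\tilde\pi)^{(k)}=\chi(a)\HH(\tilde\pi)^{(k)}$.

(ii) For any $c\in A$, Corollary~\ref{cor:H} and Lemma~\ref{lem:sums}(ii) give
\[
 \langle c/b,\RR^{[k]}\rangle
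 =-\sum_{0\ne\lambda\in\Lambda}\frac{\varphi_c(\exp(\lambda/b))^{q^k}}{\lambda}
 =-\frac1b\Tr_{\mathscr T_b/E}\left(\frac{\varphi_c(Z)^{q^k}}Z\right).
\]
By definition, the poles of $\widetilde\lambda^{(1)}$ are bounded by $P+P^{(-1)}\leqslant\lceil2/N\rceil\infty$. So $\widetilde\lambda^{(1)}=\RR^{[1]}$ is a $\Cinf$-linear combination of the $\mu_j$, and the coefficient of $\mu_j$ is $\langle c_j/b,\RR^{[1]}\rangle$.
\end{proof}

\begin{example}
For the Carlitz module over $A=\Fq[\theta]$, put $t=\chi(\theta)$ and $\omega=\sum_{n\geqslant0}\exp(\tilde\pi/\theta^{n+1})t^n$. Then $K_\varphi(\Xi,\cdot)=dt/(t-\theta)$ and $\HH(\tilde\pi)=-\omega\,dt$. Theorem~\ref{thm:C} reads $\mathcal L_A\,\omega=\tilde\pi/(t-\theta)$. Since $-\mathcal L_A$ is the sum over monic polynomials, this is the identity of \cite{Pel12}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT90}
G.~W. Anderson and D.~S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

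\bibitem{ANDTR17}
B.~Angl\`es, T.~Ngo Dac, and F.~Tavares Ribeiro, \emph{Special functions and twisted $L$-series}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017); arXiv:1609.04792.

\bibitem{Fer22}
G.~H. Ferraro, \emph{A class of functional identities associated to curves over finite fields}, arXiv:2212.07823.

\bibitem{Fer25}
G.~H. Ferraro, \emph{A duality result about special functions for Drinfeld modules of arbitrary rank}, Res. Math. Sci. \textbf{12} (2025); arXiv:2303.11468.

\bibitem{GM21}
Q.~Gazda and A.~Maurischat, \emph{Special functions and Gauss--Thakur sums in higher rank and dimension}, J. Reine Angew. Math. \textbf{773} (2021); arXiv:1903.07302.

\bibitem{GM24}
Q.~Gazda and A.~Maurischat, \emph{Residue of special functions of Anderson $A$-modules at the characteristic graph}, arXiv:2211.08121.

\bibitem{Gos96}
D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

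\bibitem{GP18}
N.~Green and M.~A. Papanikolas, \emph{Special $L$-values and shtuka functions for Drinfeld modules on elliptic curves}, Res. Math. Sci. \textbf{5} (2018).

\bibitem{HYY}
C.~Hu, S.~S.-T. Yau, and L.~Yu, \emph{Pellarin's identity, Carlitz period, and Anderson generating functions over arbitrary curves}, arXiv:2610.03134.

\bibitem{HYY2}
C.~Hu, S.~S.-T. Yau, and L.~Yu, \emph{Pellarin values from Cauchy coordinates on arbitrary curves}, arXiv:2610.26191.

\bibitem{HYY3}
C.~Hu, S.~S.-T. Yau, and L.~Yu, \emph{Multivariate Pellarin $L$-values on algebraic curves}, arXiv:2611.10495.

\bibitem{Pel12}
F.~Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem{PP16}
F.~Pellarin and R.~B. Perkins, \emph{On certain generating functions in positive characteristic}, arXiv:1409.6006.

\bibitem{Per14}
R.~B. Perkins, \emph{Explicit formulae for $L$-values in positive characteristic}, Math. Z. \textbf{278} (2014); arXiv:1207.1753.

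\bibitem{Poo96}
B.~Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem{Tha93}
D.~S. Thakur, \emph{Shtukas and Jacobi sums}, Invent. Math. \textbf{111} (1993), 557--570.

\end{thebibliography}

\end{document}
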